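\documentclass[aps,onecolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\n}{{\mathbf n}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bY}{{\mathbf Y}}
\newcommand{\cD}{{\mathcal D}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Det}{Det}

\begin{document}
\title{Beth-Uhlenbeck formula to all orders for an atomic gas in an arbitrary waveguide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Beth-Uhlenbeck formula is extended to every order of the virial expansion, for Bose and two-component Fermi gases near a Feshbach resonance in a confining waveguide of arbitrary shape. The transverse center of mass need not separate. To each cluster of atoms we attach one function, the regularized Fredholm determinant of its Faddeev-Yakubovsky kernel. Its zeros give the bound states and its phase generalizes the scattering phase-shift. We prove that, order by order in the fugacities, the grand potential is that of an ideal mixture of bosonic and fermionic clusters whose densities of states are given by these phases.
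\end{abstract}

\maketitle

\section*{INTRODUCTION}

The equation of state of a resonant atomic gas can be measured accurately, both in three dimensions \cite{Nas10,Ku12} and under tight confinement \cite{Fen16,Boe16}. At small fugacity it is given by the virial expansion, whose term of order $N$ involves at most $N$ atoms \cite{Liu13}. The Beth-Uhlenbeck formula writes the second-order term as a sum over dimers plus an integral of the scattering phase-shift \cite{Bet37}. Both contributions come from one analytic function of the energy, through its zeros and its phase.

Higher orders are less well understood. In free space, the third order has been expressed through the Faddeev equations \cite{Rei66}, $S$ matrices \cite{Bus70}, hyperspherical eigenphases \cite{Lar16} and diagrams \cite{Ley11,Nga15}. At unitarity it reduces to integrals of the logarithm of Efimov's transcendental functions \cite{Cas13}. In that limit a determinant analog was conjectured for the fourth order \cite{End16}, and numerical values reach the fifth order \cite{Hou20}. For arbitrary $N$, the formula of Dashen, Ma and Bernstein involves the connected part of the logarithm of the $S$ matrix \cite{Das69}. Its terms have forward singularities for $N\ge3$, whose treatment is still being studied \cite{Sch24}. For distinguishable particles, an $N$-body spectral shift has been defined by an alternating sum over subsystems \cite{Vas02}. Nuclear matter is often modeled as a mixture of Bose and Fermi clusters with binary phase-shifts \cite{Rop13}.

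For waveguides, Kristensen, Leyronas and Pricoupenko obtained the second-order formula in a two-channel model \cite{Kri16}. They require a harmonic confinement with the same frequency for all species, so that the center of mass separates. Third-order coefficients have been computed numerically in anisotropic harmonic traps \cite{Gha12}, and two-body scattering has been studied in nonseparable guides \cite{Pea05}.

Here we remove both restrictions of Ref.~\cite{Kri16}: the order is arbitrary, and so is the shape of the guide. There are two main results. The first is the exact decomposition of the grand potential in Eq.~\eqref{eq:plethystic}. The second is the Beth-Uhlenbeck formula for every cumulant, Eqs.~\eqref{eq:cumulant}, \eqref{eq:contour} and \eqref{eq:BU}, in terms of the determinant defined in Eq.~\eqref{eq:det}. The contour form contains no forward singularity and no subtraction of terms that diverge with the volume. To our knowledge this representation for general $N$ is new even in free space. We also show that the phase of the determinant is the total scattering phase-shift for two atoms, and for an atom and a dimer below breakup.

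Section~\ref{sec:model} defines the model. In Sec.~\ref{sec:cluster} we reorganize the cluster expansion and take the thermodynamic limit. The determinant and the Beth-Uhlenbeck formula are obtained in Sec.~\ref{sec:BU}, and the lowest orders are made explicit in Sec.~\ref{sec:low}. The trace estimates are proved in the Appendix.

\section{Cumulant expansion in arbitrary waveguides}
\label{sec:model}

\subsection{Waveguides}

The particles move freely along $D=1$, $2$ or $3$ longitudinal directions, in a periodic box of side $L$. The species are bosons ($\eta={\rm b}$) or fermions ($\eta=\uparrow,\downarrow$), together with closed-channel molecules ($\eta={\rm m}$). The molecular mass is the sum of the two atomic masses. The transverse Hamiltonians are $h_\eta=-\hbar^2\nabla_\perp^2/(2m_\eta)+U_\eta$, where $U_{\rm m}$ includes the detuning of the molecule.

The potentials $U_\eta$ are real and bounded below. They need not be related to each other, and hard walls are allowed. We assume only that
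\begin{equation}
\Tr e^{-th_\eta}\le C\,t^{-r}e^{Ct},\qquad t>0 .
\label{eq:confining}
\end{equation}
This holds if the cross section is bounded, or if $U_\eta$ grows at least as a positive power of the distance. Throughout, $C$, $c$ and $r$ are positive constants. They may depend on the model and on the number of atoms, and may change from line to line.

\subsection{Two-channel model for a cluster}

We use the interaction of Refs.~\cite{Wer09,Kri16}. Let $A$ be the operator that leaves the center of mass of a pair unchanged and contracts its relative motion with $\langle\delta_\epsilon|$, where $\langle{\bf k}|\delta_\epsilon\rangle=e^{-k^2\epsilon^2/4}$ and $\epsilon>0$ is fixed. In the basis (two atoms, one molecule),
\begin{equation}
V=\begin{bmatrix} gA^\dagger A&\Lambda A^\dagger\\ \Lambda A&0\end{bmatrix},
\label{eq:V}
\end{equation}
with arbitrary real $g$ and $\Lambda$. This operator is bounded. In the box we keep the same form factor with discrete momenta. With walls, $V$ is projected on the allowed region.

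A cluster has a content $\n=(n_\uparrow,n_\downarrow)$ for fermions or $\n=n$ for bosons, counting the atoms inside molecules. We denote by $N$ its number of atoms and by $M_\n$ its mass. We write $z^\n=z_\uparrow^{n_\uparrow}z_\downarrow^{n_\downarrow}$ for the product of fugacities and $\n!=n_\uparrow!\,n_\downarrow!$, and similarly for bosons. We set $\chi_\n=(-1)^N$ for fermions and $\chi_\n=1$ for bosons.

It is useful to label the atoms. The labeled Hilbert space $\mathcal H$ is a direct sum over the ways of binding disjoint interacting pairs into molecules. For a pair $\alpha$, the operator $V_\alpha$ acts as in Eq.~\eqref{eq:V}. It vanishes for two identical fermions, and on states where an atom of $\alpha$ belongs to a molecule other than $\alpha$. The Hamiltonian is $H=H_0+\sum_\alpha V_\alpha$, where $H_0$ is the sum of the one-body energies. Permutations $\sigma$ of identical atoms act by relabeling. The physical states are the range of
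\begin{equation}
\mathcal A=\frac1{\n!}\sum_\sigma\chi(\sigma)\,\sigma ,
\end{equation}
where $\chi(\sigma)$ is the signature for fermions and $1$ for bosons. This is the first-quantized form of the usual model, and the molecules are bosons in both cases.

\subsection{Cumulants}

The grand partition function is $\Xi=e^{-\beta\Omega}=\sum_\n z^\n\Tr(\mathcal Ae^{-\beta H})$. As in Ref.~\cite{Kri16}, the cumulants are defined by
\begin{equation}
\ln\Xi=Q\sum_\n b_\n z^\n,\qquad Q=(L/\lambda)^DQ_\perp,\qquad Q_\perp=\Tr e^{-\beta h}.
\end{equation}
Here $h$ and the mass $m$ refer to the species b or $\uparrow$, and $\lambda=(2\pi\beta\hbar^2/m)^{1/2}$. The same wavelength for the mass $M_\n$ is denoted $\lambda_\n$. The ideal gas of atoms and molecules has the partition function $\Xi_0$ and the cumulants $b_\n^{(0)}$, and we put $\Delta b_\n=b_\n-b_\n^{(0)}$. Identities between series in the fugacities are meant coefficient by coefficient. The expansion in densities follows by series inversion.

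\section{Cluster expansion with Yakubovsky components}
\label{sec:cluster}

\subsection{Chains of partitions}

Let $N\ge2$. For partitions of the labels, we write $a\le a'$ if each block of $a$ lies in a block of $a'$. The join $a\vee a'$ is the finest partition above both. The partition into singletons is $\hat0$ and the one with a single block is $\hat1$. A pair $\alpha$ is identified with the partition having $\alpha$ as its only nontrivial block. We set
\begin{equation}
H_a=H_0+\sum_{\alpha\le a}V_\alpha,\qquad G_a(s)=(s-H_a)^{-1},\qquad G_0=G_{\hat0}.
\end{equation}

A chain is a sequence $f=(a_1<\dots<a_{N-1}=\hat1)$ in which $a_j$ has $N-j$ blocks. We put $a_0=\hat0$ and denote the two-block member $a_{N-2}$ by $\bar a(f)$. A pair acts on chains by
\begin{equation}
\alpha\cdot f=(\alpha,\ \alpha\vee a_1,\ \dots,\ \alpha\vee a_{N-1}),
\label{eq:action}
\end{equation}
with the repeated term deleted. We call this step a rearrangement if $\alpha\not\le\bar a(f)$. Any other step leaves $\bar a$ unchanged.

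On the vector space $\mathcal C$ with basis $|f\rangle$, let $M_\alpha|f\rangle=|\alpha\cdot f\rangle$. Let $M'_\alpha$ be the same matrix with the rearrangements replaced by zero. We define on $\mathcal H\otimes\mathcal C$
\begin{equation}
\bH=H_0+\sum_\alpha V_\alpha\otimes M_\alpha,\qquad
\bH'=H_0+\sum_\alpha V_\alpha\otimes M'_\alpha .
\label{eq:bH}
\end{equation}
Permutations now act on both factors, and $\mathcal A$ commutes with $\bH$ and $\bH'$. The equation $\bH\Psi=E\Psi$ is the Yakubovsky system in differential form \cite{Yak67,Mot07}. The action \eqref{eq:action} is that of Brown's semigroup of flags \cite{Bro00}.

Consider a word $w=\alpha_1\cdots\alpha_k$ whose letters are pairs, and put $a(w)=\alpha_1\vee\dots\vee\alpha_k$. The chain $w\cdot f=\alpha_1\cdot(\cdots(\alpha_k\cdot f))$ is obtained by deleting the repetitions in
\begin{equation}
\big(\alpha_1,\ \alpha_1\vee\alpha_2,\ \dots,\ a(w),\ a(w)\vee a_1,\ \dots,\ a(w)\vee a_{N-1}\big).
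\label{eq:word}
\end{equation}
Thus $w\cdot f$ always contains $a(w)$, and it is independent of $f$ when $a(w)=\hat1$.

\subsection{Selection of the irreducible terms}
\label{sec:selection}

We say that $(\sigma,w)$ is irreducible if the letters of $w$ and their images under the powers of $\sigma$ connect all the labels. In other words, $a(\sigma,w)=\bigvee_j\sigma^ja(w)$ equals $\hat1$. Let $M_w$ and $M'_w$ be the products of the matrices along $w$. The whole construction rests on the identity
\begin{equation}
\Tr_{\mathcal C}\big[\sigma(M_w-M'_w)\big]=
\begin{cases}1&\text{if $(\sigma,w)$ is irreducible,}\\0&\text{otherwise.}\end{cases}
\label{eq:selection}
\end{equation}
Selecting cyclic words by traces of finite matrices is an idea from the theory of automata \cite{Ber90}.

To prove Eq.~\eqref{eq:selection}, note that its left-hand side counts the fixed points of the map $F(f)=\sigma(w\cdot f)$ whose path contains a rearrangement. If $\ell$ is the order of $\sigma$, then $F^\ell$ is the action of the word $\sigma(w)\sigma^2(w)\cdots\sigma^\ell(w)$. The partition of this word is $a(\sigma,w)$.

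Suppose first that $a(\sigma,w)\ne\hat1$. By Eq.~\eqref{eq:word}, any fixed point $f$ contains $a(\sigma,w)$. All the letters then lie below $\bar a(f)$, and the path has no rearrangement.

Suppose next that $a(\sigma,w)=\hat1$. Then $F^\ell$ is constant, so $F$ has exactly one fixed point $f$. If its path had no rearrangement, $\bar a(f)$ would be invariant under $\sigma$ and would lie above all the letters. This would give $a(\sigma,w)\le\bar a(f)$, a contradiction. Equation~\eqref{eq:selection} follows.

We need one more property: the letters of any path with at least $N-1$ rearrangements connect all the labels. Indeed, the current chain contains the join of the letters already applied. Unless this join is $\hat1$, it lies below $\bar a$, so each rearrangement strictly increases it.

\subsection{Grand potential}

In the box we define
\begin{equation}
Z_\n(\beta)=\Tr\big[\mathcal A\,(e^{-\beta\bH}-e^{-\beta\bH'})\big].
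\end{equation}
The Dyson series converge because the interactions are bounded. By Eq.~\eqref{eq:selection},
\begin{align}
Z_\n(\beta)&=\frac1{\n!}\sum_{(\sigma,w)\ \rm irreducible}\chi(\sigma)\Tr[\sigma\, \mathcal U_w(\beta)],
\label{eq:dyson}\\
\mathcal U_w(\beta)&=(-1)^k\int_{t_0+\dots+t_k=\beta}d^kt\ e^{-t_0H_0}V_{\alpha_1}e^{-t_1H_0}\cdots V_{\alpha_k}e^{-t_kH_0},
\end{align}
where all $t_i\ge0$. The coefficient of $z^\n$ in $\Xi$ is the same sum without the restriction. We split each trace according to the set of molecules present initially, and call the resulting terms diagrams. To a diagram we attach the finest $\sigma$-invariant partition above its letters and its initial molecules. Let $W_a(\sigma,\beta)$ be the sum of the diagrams with permutation $\sigma$ and partition $a$.

The initial molecules play a limited role. Suppose that $\alpha$ is one of them and that no $\sigma^j\alpha$ is a letter. In a nonzero diagram this molecule survives untouched, so $\sigma\alpha$ is also an initial molecule, and so on. Hence $\alpha$ is a block by itself. The diagrams with partition $\hat1$ are therefore the irreducible ones, plus the free atom for $N=1$ and the free molecule for $N=2$.

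Fix a $\sigma$-invariant partition $a$. The permutation arranges its blocks in cycles. In each cycle we pick one block $B$, and call $k_B$ the length of the cycle. The trace of a cyclic shift times a tensor product is the trace of the ordinary product, so
\begin{equation}
\sum_{a'\le a}W_{a'}(\sigma,\beta)=\Tr\Big[\sigma\bigotimes_{B'\in a}e^{-\beta H^{B'}}\Big]
=\prod_{\rm cycles}\Tr\big[\sigma^{k_B}e^{-k_B\beta H^B}\big].
\label{eq:partial}
\end{equation}
Here $H^B$ is the Hamiltonian of the block $B$ alone, on its own labeled space.

A $\sigma$-invariant partition $a'\le a$ is equivalent to a choice of one $\sigma^{k_B}$-invariant partition $a'_B$ of each selected block. By Eq.~\eqref{eq:partial}, applied to each $a'$ and to each $a'_B$, the functions $W_{a'}(\sigma,\beta)$ and $\prod W_{a'_B}(\sigma^{k_B}|_B,k_B\beta)$ have the same partial sums on this finite ordered set. They are thus equal. In particular,
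\begin{equation}
W_a(\sigma,\beta)=\prod_{\rm cycles}W_{\hat1}(\sigma^{k_B}|_B,\,k_B\beta).
\end{equation}
The sign $\chi(\sigma)$ also factorizes over the cycles. By the exponential formula, $\ln\Xi$ retains only the couples $(\sigma,a)$ with a single cycle of blocks.

Consider one cycle of $k$ blocks of content $\n$, which carries the weight $z^{k\n}/(k\n)!$. There are $(k\n)!/(\n!)^k$ ordered lists of blocks, and each cycle occurs $k$ times among them. The permutation $\sigma$ is then fixed by $k-1$ bijections between successive blocks, giving $(\n!)^{k-1}$ choices, and by the return permutation $\rho=\sigma^k|_B$. A cycle of length $l$ of $\rho$ gives a cycle of length $kl$ of $\sigma$, so $\chi(\sigma)=\chi_\n^{k+1}\chi(\rho)$. The total contribution is
\[
\frac{\chi_\n^{k+1}z^{k\n}}{k}\,\frac1{\n!}\sum_\rho\chi(\rho)\,W_{\hat1}(\rho,k\beta).
\]
The free atoms and molecules add up to $\ln\Xi_0$, and we obtain
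\begin{equation}
\ln\frac{\Xi}{\Xi_0}=\sum_{\n:\,N\ge2}\ \sum_{k\ge1}\frac{\chi_\n^{k+1}}{k}\,z^{k\n}\,Z_\n(k\beta).
\label{eq:plethystic}
\end{equation}
This is the expansion for an ideal mixture of Bose and Fermi clusters with one-cluster partition functions $Z_\n$. In combinatorial language, the Yakubovsky operators compute the plethystic logarithm \cite{Fen07} of $\Xi/\Xi_0$.

\subsection{Thermodynamic limit}

For $L=\infty$ the longitudinal center of mass separates in any guide. Removing it leaves the internal space, which retains all the transverse coordinates. We divide the space of longitudinal relative coordinates into unit cubes with centers $u$ and projectors $1_u$. For an operator ${\bf X}$ on the internal space tensored with $\mathcal C$, we set
\begin{equation}
\tr{\bf X}=\sum_{u,f}\Tr\big[1_u\langle f|\mathcal A{\bf X}|f\rangle1_u\big].
\label{eq:tr}
\end{equation}
This is the integral of the diagonal of the kernel. If $\mathcal A{\bf X}$ is trace class, it is the usual trace over physical states.

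Take an irreducible diagram at fixed times, with $k_4$ direct vertices and $k_3$ conversion vertices. Since the form factor is Gaussian, the diagram is the product of a transverse trace, independent of $L$, and a longitudinal factor. Its graph is connected and has $\ell=k_4+k_3/2+1$ loop momenta. The vertices supply $L^{-D(k_4+k_3/2)}$. Divided by $L^D$, the longitudinal factor is therefore
\begin{equation}
\frac1{L^{D\ell}}\sum_{{\bf k}\in(2\pi/L)\mathbb Z^{D\ell}}e^{-{\bf k}\cdot R{\bf k}}
=\int\frac{d^{D\ell}k}{(2\pi)^{D\ell}}\,e^{-{\bf k}\cdot R{\bf k}}
\times\sum_{{\bf j}\in\mathbb Z^{D\ell}}e^{-L^2{\bf j}\cdot R^{-1}{\bf j}/4},
\end{equation}
where $R$ is a positive definite matrix and we used Poisson's formula. This quantity decreases with $L$.

Each diagram per unit volume is thus dominated by its modulus in a fixed box $L_0$. In that box, H\"older's inequality bounds a diagram of order $k$ by $C^k\Tr e^{-\beta H_0}$. There are at most $C^k$ such diagrams, and the time integration gives $\beta^k/k!$. Dominated convergence yields
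\begin{equation}
\lim_{L\to\infty}\frac{Z_\n(\beta)}{L^D}=\frac{\zeta_\n(\beta)}{\lambda_\n^D},\qquad|\zeta_\n(\beta)|\le C\beta^{-r}e^{C\beta}.
\label{eq:zeta}
\end{equation}
The factor $\lambda_\n^{-D}$ comes from the center of mass, and $\zeta_\n(\beta)$ is the sum of the Dyson series of $\tr(e^{-\beta\bH}-e^{-\beta\bH'})$. All the cumulants therefore have a thermodynamic limit:
\begin{equation}
\Delta b_\n=\frac1{Q_\perp}\left(\frac{M_\n}{m}\right)^{D/2}\sum_{k|\n}\frac{\chi_{\n/k}^{\,k+1}}{k^{1+D}}\ \zeta_{\n/k}(k\beta).
\label{eq:cumulant}
\end{equation}
Here $k$ runs over the common divisors of the components of $\n$, and $\zeta=0$ for a single atom.

\section{Beth-Uhlenbeck formula at all orders}
\label{sec:BU}

\subsection{Determinant of a cluster}

From now on we work in the internal space. The Yakubovsky kernel is
\begin{equation}
\bY(s)=\bG'(s)\,(\bH-\bH'),\qquad\bG'(s)=(s-\bH')^{-1}.
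\end{equation}
It involves only the subsystems of the cluster. To see this, expand $\bG'$ in its Born series at large negative $s$. By Eq.~\eqref{eq:word}, a letter that lies below the join of the letters to its left can be erased without changing $M_w$ or $M'_w$. Summing over such letters gives a finite expansion of the Weinberg type \cite{Wei64},
\begin{equation}
\bG'=\sum_{j=0}^{N-2}\ \sum_{\alpha_1,\dots,\alpha_j}G_0V_{\alpha_1}G_{a_1}\cdots V_{\alpha_j}G_{a_j}\otimes M'_{\alpha_1}\cdots M'_{\alpha_j},
\label{eq:flags}
\end{equation}
where the partitions $a_i=\alpha_1\vee\dots\vee\alpha_i$ must increase strictly. The same formula, with $M$ instead of $M'$ and $j\le N-1$, gives $(s-\bH)^{-1}$. Both formulas extend analytically to all $s$ outside $[E_*,\infty)$, where $E_*$ is a lower bound for all the $H_a$.

Each factor $\bH-\bH'$ is one rearrangement. By Sec.~\ref{sec:selection}, every term of $\bY^j$ is connected when $j\ge N-1$, and every term of $\langle f|\sigma\bY^j|f\rangle$ is irreducible when $j\ge1$. The Appendix deduces that, for a sufficiently large integer $q$, the operator $\bY^q$ is trace class and the sums $\tr\partial_s^q\bY^j$ converge absolutely. Let $\varphi_j$ be a solution of $\partial_s^q\varphi_j=\tr\partial_s^q\bY^j$ that is real at large negative $s$. We define
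\begin{equation}
\cD_\n(s)={\det}_q[1-\bY(s)]\ \exp\Big[-\sum_{j=1}^{q-1}\frac{\varphi_j(s)}{j}\Big],
\label{eq:det}
\end{equation}
where ${\det}_q(1-\bY)=\det[(1-\bY)\exp\sum_{j=1}^{q-1}\bY^j/j]$ is taken on the physical states \cite{Sim05}.

The exponential in Eq.~\eqref{eq:det} restores the traces removed by $\det_q$, with their ultraviolet divergences subtracted. Changing $q$ or the integration constants multiplies $\cD_\n$ by the exponential of a real polynomial, which affects none of our results. We write $\Det$ for a determinant regularized in this way.

Since $\partial_s\bY=-\bG'\bY$, cyclicity of the trace gives
\begin{equation}
\tr\partial_s^q\bY^j=-j\tr\partial_s^{q-1}(\bY^j\bG'),\qquad
\partial_s\ln{\det}_q(1-\bY)=\tr\big[\bY^q(s-\bH)^{-1}\big].
\label{eq:derivative}
\end{equation}
The second identity follows by summing $-\sum_{j\ge q}\partial_s\tr\bY^j/j$ at large negative $s$ and continuing analytically. The operator $1-\bY=\bG'(s-\bH)$ is invertible outside $[E_*,\infty)$, so $\cD_\n$ has no zero there.

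\subsection{Bound states}
\label{sec:bound}

Let $\Sigma_\n$ be the lowest fragmentation threshold. It is the minimum, over all splittings of $\n$ into two or more parts, of the sum of their physical ground energies. We take $N\ge3$ here and treat $N=2$ in Sec.~\ref{sec:second}. Operators of the Faddeev type have spurious spectrum \cite{Yak98}. We must show that it stays in $[\Sigma_\n,\infty)$.

Let $\mathcal C^{(j)}$ be spanned by the truncated chains $(a_1<\dots<a_j)$. Pairs act on it by Eq.~\eqref{eq:action}, keeping the first $j$ distinct terms. The map $\mathcal C^{(j)}\to\mathcal C^{(j-1)}$ that forgets $a_j$ is onto, and it commutes with this action and with permutations. On the one-dimensional space $\mathcal C^{(0)}$, the operator $\bH$ reduces to $H$. Thus $\bH$ is block triangular. One diagonal block is $H$, and the others act on the kernels of the forgetting maps.

In such a kernel, the coefficients sum to zero over $a_j$ at fixed $a_1,\dots,a_{j-1}$. Put $a=a_{j-1}$. If $\alpha\not\le a$, the image of the truncated chain does not depend on $a_j$, so $M_\alpha$ gives zero. If $\alpha\le a$, it acts on the first $j-1$ terms and preserves both $a$ and $a_j$. The other diagonal blocks are therefore copies of
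\[
\bH_a=H_0+\sum_{\alpha\le a}V_\alpha\otimes M_\alpha,\qquad a\ne\hat1,
\]
acting on chains that end at $a$. Permutations inside the blocks of $a$ fix $a_j$. Hence the component of a physical vector in each copy has the physical symmetry inside these blocks.

The operator $\bH'$ is itself the direct sum of the $\bH_a$ over the two-block partitions. We now repeat the reduction for each $\bH_a$. At the end, every diagonal block of $\bH'$, and every one of $\bH$ except $H$, is some $H_a$ with $a\ne\hat1$, acting on states with the physical symmetry inside each block of $a$.

Such an $H_a$ describes independent physical fragments, possibly with inert molecules whose two atoms lie in different blocks. By the variational principle, an inert molecule has at least the two-body ground energy. There are at least two fragments or molecules in all, because $N\ge3$. So $H_a\ge\Sigma_\n$.

It follows that $\mathcal A\bY(s)$ is analytic outside $[\Sigma_\n,\infty)$. By the last part of the Appendix, so is $\cD_\n$. In this domain $\cD_\n(E)=0$ exactly when $E-H$ is not invertible on physical states. At such a point $(s-\bH)^{-1}$ has a simple pole, because $H$ is self-adjoint and the other diagonal blocks are regular. The residue $P_E$ projects onto the kernel of $E-\bH$, which is isomorphic to that of $E-H$. Since $\bY(E)P_E=P_E$, Eq.~\eqref{eq:derivative} gives
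\begin{equation}
\operatorname*{Res}_{s=E}\ \partial_s\ln\cD_\n=\operatorname{rank}P_E .
\end{equation}
The zeros of $\cD_\n$ outside the cut are thus the physical bound states, with their multiplicities.

\subsection{Phase-shift and cumulants}

The Laplace transform of $\mathcal U_w(t)$ with weight $e^{st}$ is $-G_0V_{\alpha_1}G_0\cdots V_{\alpha_k}G_0$. We choose $q$ larger than the exponent in Eq.~\eqref{eq:zeta}. For large negative $s$, transforming term by term gives
\begin{align}
-\int_0^\infty dt\,t^{q-1}e^{st}\zeta_\n(t)
&=\tr\partial_s^{q-1}\big[(s-\bH)^{-1}-\bG'\big]
=\sum_{j\ge1}\tr\partial_s^{q-1}(\bY^j\bG')\nonumber\\
&=-\sum_{j\ge1}\frac1j\tr\partial_s^q\bY^j=\partial_s^q\ln\cD_\n(s).
\label{eq:laplace}
\end{align}
The Appendix shows that these series converge absolutely. It also shows that $\ln\cD_\n$ grows at most polynomially in $|s|$ and in the inverse distance to $[E_*,\infty)$.

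We can therefore invert the transform and bend the Bromwich line into a counterclockwise contour $\mathcal C_+$ around $[E_*,\infty)$. After $q-1$ integrations by parts,
\begin{equation}
\zeta_\n(\beta)=\int_{\mathcal C_+}\frac{ds}{2i\pi}\,e^{-\beta s}\,\frac{d}{ds}\ln\cD_\n(s).
\label{eq:contour}
\end{equation}
This holds for every cluster, temperature and value of the couplings. The contour can be kept at a finite distance from the spectrum.

The polynomial bound also ensures that the boundary value
\begin{equation}
\delta_\n(E)=-\operatorname{Im}\ln\cD_\n(E+i0^+)
\end{equation}
exists as a tempered distribution. We take the branch that vanishes at large negative $E$. Collapsing the contour on the real axis gives the Beth-Uhlenbeck formula
\begin{equation}
\zeta_\n(\beta)=\int_{-\infty}^\infty\frac{dE}{\pi}\,e^{-\beta E}\,\frac{d\delta_\n}{dE}
=\sum_ie^{-\beta E_i}+\int_{\Sigma_\n}^\infty\frac{dE}{\pi}\,e^{-\beta E}\,\frac{d\delta_\n}{dE}.
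\label{eq:BU}
\end{equation}
The first form is always valid. The second holds for $N\ge3$ when the bound states $E_i<\Sigma_\n$ are finite in number, since $\delta_\n$ jumps by $\pi$ at each of them. Jumps at the thresholds, including $\Sigma_\n$, belong to the integral.

Combined with Eq.~\eqref{eq:plethystic}, this gives, order by order in the fugacities,
\begin{equation}
\lim_{L\to\infty}\frac{\Omega-\Omega_0}{L^D}=\sum_{\n:\,N\ge2}\frac{\chi_\n}{\beta}\int\frac{d^DK}{(2\pi)^D}\int\frac{dE}{\pi}\,\frac{d\delta_\n}{dE}\,
\ln\Big[1-\chi_\n z^\n e^{-\beta(E+\hbar^2K^2/2M_\n)}\Big].
\label{eq:omega}
\end{equation}
The phases $\delta_\n$ depend on neither the temperature nor the densities.

\section{Lowest orders}
\label{sec:low}

\subsection{Second order}
\label{sec:second}

For $N=2$ there is one chain, so $\bH=H$ and $\bH'=H_0$. Eliminating the molecular channel and using cyclicity, we find
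\begin{align}
\cD_{1,1}(s)&=\Det\Big[1-\Big(g+\frac{\Lambda^2}{s-h_{\rm m}}\Big)\Pi(s)\Big],
\label{eq:D2}\\
\Pi(s)&=\sum_{\nu,\mu}|F_{\nu\mu}\rangle\langle F_{\nu\mu}|\int\frac{d^Dk}{(2\pi)^D}\,
\frac{e^{-k^2\epsilon^2/2}}{s-e^\uparrow_\nu-e^\downarrow_\mu-\hbar^2k^2/2m_{\rm r}} .
\end{align}
Here $m_{\rm r}$ is the reduced mass, $h_\eta\phi^\eta_\nu=e^\eta_\nu\phi^\eta_\nu$, and $F_{\nu\mu}=A_\perp(\phi^\uparrow_\nu\otimes\phi^\downarrow_\mu)$, with $A_\perp$ the transverse factor of $A$. The operators act on functions of the transverse center of mass. The same formula holds for two bosons.

In a harmonic guide with a common frequency, these operators are diagonal in the center-of-mass modes. The determinant is then a product of shifted copies of one scalar function. In Eq.~\eqref{eq:cumulant} the sum over the shifts cancels $Q_\perp$, and the contour formula of Ref.~\cite{Kri16} is recovered.

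In a general guide we use the Birman-Krein theorem in the following form \cite{Yaf92}. Let $H$ and $H_0$ be bounded below, with $(s-H)^{-q}-(s-H_0)^{-q}$ trace class for $s$ below their spectra. Then its trace is $\int dE\,\xi(E)\,\partial_E(s-E)^{-q}$, where $\xi$ vanishes below both spectra. Moreover, the scattering matrix satisfies $\det S(E)=e^{-2i\pi\xi(E)}$ almost everywhere in the continuum.

The trace-class hypothesis follows from the Appendix, and Eq.~\eqref{eq:laplace} gives $\delta_{1,1}=-\pi\xi$. Hence
\begin{equation}
e^{2i\delta_{1,1}(E)}=\det S(E),
\end{equation}
where $S$ couples all the open transverse channels. Below threshold, $\delta_{1,1}/\pi$ counts the dimers minus the bare molecular levels. The latter are already included in $\Xi_0$.

\subsection{Third order}

For $\n=(2,1)$, let $\alpha$ be one of the two interacting pairs, $T_\alpha=V_\alpha+V_\alpha G_\alpha V_\alpha$ its transition operator, and $P$ the exchange of the two $\uparrow$ atoms. There is one independent nonzero component, on which $\bY=-G_0T_\alpha P$. The operator $P$ turns the molecule $\alpha$ into one on which $T_\alpha$ vanishes. So only the atomic block of $T_\alpha$ enters the traces. This block is $A^\dagger\tau A$, with $\tau=g+\Gamma G_\alpha\Gamma^\dagger$ and $\Gamma=(gA,\ \Lambda)$. Thus
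\begin{equation}
\cD_{2,1}(s)=\Det[1-\tau(s)X(s)],\qquad X=-APG_0A^\dagger .
\label{eq:D3}
\end{equation}
For three bosons the minus sign in $X$ is replaced by a factor $2$. In terms of the momentum and the transverse mode of the spectator,
\begin{equation}
\langle{\bf k},\nu|X|{\bf k}',\nu'\rangle=-\sum_\mu
\frac{|F_{\nu'\mu}\rangle\langle F_{\nu\mu}|\ e^{-\epsilon^2[({\bf k}'+\gamma{\bf k})^2+({\bf k}+\gamma{\bf k}')^2]/4}}
{s-e^\uparrow_\nu-e^\uparrow_{\nu'}-e^\downarrow_\mu-\frac{\hbar^2(k^2+k'^2)}{2m_\uparrow}-\frac{\hbar^2({\bf k}+{\bf k}')^2}{2m_\downarrow}},
\end{equation}
with $\gamma=m_\uparrow/m_{\rm m}$ and the measure $d^Dk'/(2\pi)^D$. Equations~\eqref{eq:cumulant}, \eqref{eq:contour} and \eqref{eq:D3} give $\Delta b_{2,1}$ throughout the dimensional crossover.

Below breakup, $\delta_{2,1}$ is again a scattering phase-shift. Fix an energy $\bar E$ below the threshold of three free atoms. For $\operatorname{Re}s<\bar E$, the singularities of $\tau$ come from finitely many atom-dimer channels $i$, with energies $\mathcal E_i(k)$ and residues $|v_i\rangle\langle v_i|$. We write
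\begin{equation}
\tau=\tau_0+\tau_1,\qquad\tau_1=\sum_i|v_i\rangle\langle v_i|\,\frac{e^{t[s-\mathcal E_i(k)]}}{s-\mathcal E_i(k)},
\end{equation}
with any fixed $t>0$. Then $\tau_0$ is bounded and analytic for $\operatorname{Re}s<\bar E$. The operator $X$ decays exponentially in the atom-pair distance on both sides, so $\tau_1X$ is trace class off the real axis. Consequently
\begin{equation}
\cD_{2,1}=\Det(1-\tau_0X)\,\det(1-\tau_1\tilde X),\qquad\tilde X=X(1-\tau_0X)^{-1}.
\end{equation}

The first factor has no cut below $\bar E$, by the continuation argument of the Appendix. In the second factor, $\tilde X$ is localized like $X$, and $\tau_1$ is a finite sum of free resolvents with a Gaussian cutoff. Between localizing weights, $\tau_1$ has trace-class boundary values away from thresholds. They satisfy $\tau_1(E-i0^+)=\tau_1(E+i0^+)+2i\pi JJ^\dagger$, where $J^\dagger$ is the restriction to the energy shell:
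\[
JJ^\dagger=\sum_i|v_i\rangle\langle v_i|\,\delta\big(E-\mathcal E_i(k)\big).
\]
The operator $\mathcal T=\tilde X(1-\tau_1\tilde X)^{-1}$ solves $\mathcal T=X+X\tau\mathcal T$, which is the Skorniakov--Ter-Martirosian equation for the atom-dimer amplitude \cite{STM57}. Taking the ratio of the two boundary values gives
\begin{equation}
e^{2i\delta_{2,1}(E)}=\det\big[1-2i\pi J^\dagger\mathcal T(E+i0^+)J\big]=\det S_{\text{atom-dimer}}(E),
\end{equation}
away from the thresholds and from the zeros of the two factors.

\subsection{Fourth order}

At this order the Bose statistics of pairs appears. Equation~\eqref{eq:cumulant} reads
\begin{equation}
\Delta b_{2,2}=\frac1{Q_\perp}\left(\frac{M_{2,2}}{m}\right)^{D/2}\Big[\zeta_{2,2}(\beta)+\frac{\zeta_{1,1}(2\beta)}{2^{1+D}}\Big],
\end{equation}
and similarly for $\Delta b_4$. The cumulant $\Delta b_{3,1}$ involves only $\cD_{3,1}$.

The algebra of Sec.~\ref{sec:cluster} can be checked by hand for bosons in a single mode, with $H_0=0$, $V_\alpha=U$ and no molecule. With $x=e^{-\beta U}$ we have $\Xi=\sum_nx^{n(n-1)/2}z^n$. The coefficient of $z^4$ in $\ln(\Xi/\Xi_0)$ is then $x^6-x^3-(x-1)^2/2$.

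On the other hand, the 18 chains form two classes, according to whether $\bar a$ is of type $3+1$ or $2+2$. Counting the steps \eqref{eq:action} gives, on the symmetric states,
\begin{equation}
\bH=U\begin{bmatrix}5&4\\1&2\end{bmatrix},\qquad\bH'=U\begin{bmatrix}3&0\\0&2\end{bmatrix},\qquad
\cD_4=\frac{(s-6U)(s-U)}{(s-3U)(s-2U)} .
\end{equation}
Hence $Z_4=x^6+x-x^3-x^2$, while $Z_2=x-1$. The sum $Z_4(\beta)+Z_2(2\beta)/2$ equals the coefficient found above.

\section*{CONCLUSIONS}

Equations~\eqref{eq:cumulant} and \eqref{eq:contour} express every cumulant of the two-channel gas through the determinants \eqref{eq:det}. They hold in free space and in harmonic, anharmonic, species-dependent or hard-wall guides. The result of Ref.~\cite{Kri16} is the case of two atoms in a common harmonic guide. The reason for this generality is Eq.~\eqref{eq:selection}: closed paths of Yakubovsky chains count each irreducible diagram exactly once. The remaining connected diagrams give the quantum statistics of the clusters in Eq.~\eqref{eq:omega}.

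Three questions are left open. We keep the range $\epsilon$ finite and do not study the zero-range limit. We make no claim on the convergence of the fugacity series. Finally, we have related $\delta_\n$ to the on-shell $S$ matrix only for two atoms, and for three atoms below breakup. In the other cases it is defined by the determinant, which is all that the cumulants require.

\appendix*
\section{Trace estimates}

\subsection{Bounds between cells}

Let ${\bf x}=(x_1,\dots,x_N)$ be the longitudinal positions relative to the center of mass, the two atoms of a molecule having the same position. This vector ranges over a space of dimension $d=D(N-1)$. For $\alpha=\{i,j\}$ we put $|u|_\alpha=|u_i-u_j|$. We work in fixed units, write $\|\cdot\|_p$ for the Schatten norms \cite{Sim05}, and set
\[
\kappa(s)=(1+|s|)\Big(1+\frac1{\operatorname{dist}(s,[E_*,\infty))}\Big).
\]
The operator $V_\alpha$ changes only the relative coordinate of the pair, and is Gaussian in its initial and final values. Therefore
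\begin{equation}
\|1_uV_\alpha1_v\|\le Ce^{-|u-v|-|u|_\alpha}.
\label{eq:A1}
\end{equation}
The same bound holds for $A$ and $A^\dagger$. We claim that, for some integer $p$,
\begin{align}
\|1_uG_a(s)1_v\|_p&\le C\kappa\,e^{-c|u-v|/\kappa},\label{eq:A2}\\
\|1_uG_0(s)1_v\|_p&\le C|s|^{-1/2}e^{-c|u-v|}\qquad(s\to-\infty).\label{eq:A3}
\end{align}

We first use the method of Combes and Thomas \cite{Com73}. For a real vector $\theta$ with $|\theta|\le1$, write $e^{\theta\cdot{\bf x}}H_ae^{-\theta\cdot{\bf x}}=H_a+B_\theta$. Then $\|B_\theta(H_0+i)^{-1}\|\le C|\theta|$, while $\|(H_0+i)G_a\|\le C\kappa$. For $|\theta|=c/\kappa$, the conjugated resolvent thus has norm at most $2\kappa$. Choosing $\theta$ along $u-v$ gives Eq.~\eqref{eq:A2} in operator norm. For $G_0$ at large negative $s$ we can keep $|\theta|$ fixed, which gives $C|s|^{-1}e^{-c|u-v|}$.

Next, Eq.~\eqref{eq:confining} and the free heat kernel give $\Tr(1_ue^{-tH_0}1_u)\le Ct^{-r}e^{Ct}$, uniformly in $u$. Integrating over $t$ shows that $\|1_u(H_0+i)^{-1}\|_{p/2}\le C$ when $p/2>\max(r,2)$. So $\|1_uG_a1_v\|_{p/2}\le C\kappa$, and this norm stays bounded for $G_0$ as $s\to-\infty$. The inequality $\|O\|_p^2\le\|O\|\,\|O\|_{p/2}$ now yields Eqs.~\eqref{eq:A2} and \eqref{eq:A3}.

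\subsection{Products of resolvents and interactions}

Let $O$ be a product of interactions and at least $p$ resolvents. We insert $\sum_u1_u=1$ between the factors and apply H\"older's inequality. For any intermediate cell $u'$ we have $|v|_\alpha\le|u'|_\alpha+2|u'-v|$, and $|u'-v|$ is at most the total length of the path of cells. We use half of the exponential decay to sum over the intermediate cells. The other half gives
\begin{equation}
\|1_uO1_v\|_1\le C\kappa^r\exp\Big[-\frac c\kappa\Big(|u-v|+\max_\alpha|v|_\alpha\Big)\Big],
\label{eq:A4}
\end{equation}
where $\alpha$ runs over the letters of $O$.

If the letters connect all the labels, then $\max_\alpha|v|_\alpha\ge c|v|$. The sum of Eq.~\eqref{eq:A4} over $u$ and $v$ converges, and $\|O\|_1\le C\kappa^r$.

If $(\sigma,w)$ is irreducible, then $|\sigma^{-1}v-v|+\max_\alpha|v|_\alpha$ is a norm. Indeed, it vanishes only when all the positions coincide, that is, for $v=0$. A permuted cell meets a bounded number of cells, so
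\begin{equation}
\|1_u\sigma O1_u\|_1\le C\kappa^re^{-c|u|/\kappa}\le C\kappa^{r+d+1}(1+|u|)^{-d-1}.
\label{eq:A5}
\end{equation}

Take $q\ge\max(p,N-1)$ and apply these bounds to the finite sums obtained from Eq.~\eqref{eq:flags}. They show that $\bY^q$ is trace class and that the sums $\tr\partial_s^q\bY^j$ converge absolutely. Both are analytic outside $[E_*,\infty)$ and bounded by $C\kappa^r$. By Eq.~\eqref{eq:derivative} and integration, $\ln\cD_\n$ obeys a bound of the same form. The sums over intermediate cells converge absolutely, which justifies the cyclic permutations under $\tr$. For $N=2$ every term containing $V$ is connected, so $(s-H)^{-q}-(s-H_0)^{-q}$ is trace class.

For a Born term of order $k$ at large negative $s$, we use Eq.~\eqref{eq:A3} instead of Eq.~\eqref{eq:A2}. The prefactor in Eq.~\eqref{eq:A4} becomes $C(C|s|^{-1/2})^k$, and the decay rate is independent of $k$. There are at most $C^k$ words, and differentiation produces at most $(k+q)^q$ terms for each. The series in Eq.~\eqref{eq:laplace} thus converge absolutely.

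The same argument applies in the time domain. The operator $1_ue^{-tH_0}1_v$ has norm at most $Ce^{Ct-|u-v|}$, and trace norm at most $Ct^{-r}e^{Ct-|u-v|}$. We use the trace norm for the longest time interval in $\mathcal U_w(t)$. For irreducible $(\sigma,w)$ this gives
\[
\|1_u\sigma\,\mathcal U_w(t)1_u\|_1\le C_w\,t^{-r}e^{Ct-c|u|}.
\]
For $q>r$, the Laplace integral in Eq.~\eqref{eq:laplace} can therefore be taken under $\tr$.

\subsection{Continuation below threshold}

Between $E_*$ and $\Sigma_\n$, the individual $G_a$ may be singular on unphysical symmetry sectors, although $\mathcal A\bY$ is not. The following remark carries the trace bounds across this interval.

Let $\Phi(s)$ be analytic in operator norm near a closed disc whose diameter is a real interval $[E_1,E_2]$. Suppose that $\|\Phi(s)\|_1\le K|\operatorname{Im}s|^{-l}$ on its boundary, for some integer $l$. On this circle,
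\[
|s-E_1|\,|s-E_2|=(E_2-E_1)\,|\operatorname{Im}s| .
\]
Hence $(s-E_1)^l(s-E_2)^l\Phi(s)$ is bounded there in trace norm. By Cauchy's formula, $\Phi$ is analytic in trace norm inside the disc, and $\|\Phi\|_1\le CK$ on any smaller disc.

We apply this to $\mathcal A\bY^q$ and to each operator $1_u\langle f|\mathcal A\,\partial_s^q\bY^j|f\rangle1_u$. For the latter, Eq.~\eqref{eq:A5} gives $K\le C(1+|u|)^{-d-1}$, which is summable over $u$. Both factors in Eq.~\eqref{eq:det} are therefore analytic outside $[\Sigma_\n,\infty)$ for $N\ge3$, as used in Sec.~\ref{sec:bound}.

\end{document}
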